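\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareRobustCommand{\Le}{\reflectbox{\textup{L}}}
\newcommand{\lev}{\operatorname{lev}}

\title[Forbidden patterns for cominuscule Grassmannians]
{Forbidden patterns for cominuscule Grassmannians of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Williams indexed the totally non-negative cells of a cominuscule
Grassmannian by \Le-diagrams. They asked for a compact description of these
diagrams and for a complete set of \Le-moves, and found both in the classical
types. We solve both problems in all types with a single family of forbidden
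patterns, which we call spirals. The result holds for every dominant minuscule
element of a simply-laced Kac--Moody Weyl group and, after unfolding, in every
symmetrizable type. We also determine how large the patterns must be: they need
three $+$'s for the Cayley plane and four for the Freudenthal variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lusztig \cite{Lus} attached to each real flag variety $G/P$ a totally
non-negative part, and Rietsch \cite{Rie} proved that its natural strata are
cells. For the type $A$ Grassmannian, Postnikov \cite{Pos} labeled the cells by
{\it \Le-diagrams}. These are Young diagrams filled with $0$'s and $+$'s according
to one rule: in French notation, a box with a $+$ to its left and a $+$ below it
contains a $+$. The same fillings occur in Cauchon's work on quantum matrices
\cite{Cau}.

Lam and Williams \cite{LW} defined \Le-diagrams for every cominuscule
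Grassmannian, using the positive distinguished subexpressions of Marsh and Rietsch
\cite{MR}. In \cite[Section 4]{LW} they posed the problems of describing the
diagrams compactly and of finding a complete set of {\it \Le-moves}, which turn an
arbitrary filling into a \Le-diagram. They solved these problems for the five
classical families, one at a time. For the two exceptional Grassmannians they
doubted that a concise description exists.

Several related results have been obtained since. Armstrong \cite{Arm} showed
that, for any word in any Coxeter group, the relevant subwords form an
antimatroid. It follows that \Le-diagrams can always be described by rules of the
form ``these $+$'s force that $+$'', but this does not say what the rules are.
M\'eriaux \cite{Mer} found such rules for particular reduced words of the longest
element of each finite Weyl group (see also \cite{MC}). Oppermann, Reiten and
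Thomas \cite{ORT} treated powers of a Coxeter element by means of quotient closed
categories of quiver representations, and recovered Postnikov's rule in this way.
To our knowledge, neither a type-independent rule nor a rule for the exceptional
cominuscule Grassmannians has been given.

We give such a rule here. Regard the boxes of a diagram as roots. Certain pairs of
orthogonal boxes, which we call {\it frames}, have a {\it top} and a {\it base}.
In type $A$ these four boxes are the corners of a rectangle. Two $+$'s forming a
frame force a $+$ at its top. After that the base, whatever it contains, behaves
like a $+$: together with a $+$ above the top it may form a new frame, and so on.
We call the resulting configuration a {\it spiral}. Our main result, Theorem
\ref{thm:main}, says that a filling is a \Le-diagram if and only if no spiral of
$+$'s has a $0$ at its top. Theorem \ref{thm:complete} says that spirals also
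provide a complete set of \Le-moves.

The proof uses no classification. It applies to the heap of any dominant minuscule
element of a simply-laced Weyl group, finite or infinite, that is, to the
$d$-complete posets of Proctor \cite{Pro,Ste}. It also applies to all skew shapes
inside these posets. The multiply-laced case follows by unfolding.

The classical patterns of \cite{LW} have at most three $+$'s. We prove in Theorem
\ref{thm:size} that the least number with which one can describe the \Le-diagrams
is three for $E_6$ and four for $E_7$. Thus four is the optimal bound over all
cominuscule Grassmannians. We do not describe the diagrams of an arbitrary reduced
word, but we show that for these there is no such bound, already in type $A$.

{\bf Organization.} Section \ref{s:heaps} contains the facts we need about
minuscule heaps, and Section \ref{s:Le} those about \Le-diagrams. In Section
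\ref{s:spirals} we state and prove the two general theorems. The next three
sections treat types $A$ and $D$, the multiply-laced types, and types $E_6$ and
$E_7$. Section \ref{s:words} concerns arbitrary reduced words.

\section{Minuscule heaps}\label{s:heaps}

\subsection{Boxes as roots}
Let $W$ be the Weyl group of a finite simple graph, with simple reflections $s_i$
and simple roots $\alpha_i$. The invariant form has $(\alpha_i,\alpha_i)=2$, and
for $i\neq j$ the number $(\alpha_i,\alpha_j)$ is $-1$ if $i$ and $j$ are joined
and $0$ otherwise. All our roots are real roots, and $r_\gamma$ is the reflection
in $\gamma$. An {\it inversion} of $u\in W$ is a positive root $\gamma$ with
$u\gamma<0$. We use standard properties of the Bruhat order from \cite{BB}.

An element $w\in W$ is {\it dominant minuscule} if there is a linear function
$\lev$, the {\it level}, which takes non-negative integer values on the simple
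roots and the value $1$ on all inversions of $w$. Note that a root of positive
level is positive. Fix such a $w$ and a reduced word $w=s_{i_N}\cdots s_{i_1}$.
The inversions
\[
\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\qquad(1\leq k\leq N)
\]
will be called {\it boxes}, and $Q$ is the set of boxes. For $p=\gamma_k$ we write
$s_p=s_{i_k}$ and $\alpha_p=\alpha_{i_k}$.

The {\it heap order} $<$ on $Q$ is generated by the relations $\gamma_k<\gamma_l$
for $k<l$ with $(\alpha_{i_k},\alpha_{i_l})\neq0$. Its linear extensions $\prec$
are called {\it reading orders}. They correspond to the words obtained from ours
by commutations, and commutations do not change the root attached to a letter.
Products over boxes are always written with later boxes on the left. Given
$\prec$, let $u_p$ be the product of the $s_q$ with $q\preceq p$. Its inversions
are the boxes $q\preceq p$, and $u_p\,p=-\alpha_p$.

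A {\it shape} is a convex subset $O\subset Q$. Every shape is an interval of some
reading order. Every order ideal of $Q$ is again the heap of a dominant minuscule
element.

If $W$ is finite and $\alpha_j$ is cominuscule, let $\lev$ be the coefficient of
$\alpha_j$ and let $w$ be the longest minimal coset representative. Then $Q$ is
the poset $Q^j$ of \cite{LW}, and the shapes considered there are its order
ideals.

The next lemma collects basic facts about these heaps (compare \cite{Ste}). We
call two boxes {\it adjacent} if their inner product is $1$. They need not touch
in the usual picture: in type $A$, adjacent means lying in a common row or column.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}
\item Two distinct boxes are either orthogonal or adjacent. Incomparable boxes are
orthogonal, and a box is adjacent to the boxes it covers.
\item If $q<p$ are adjacent, then $p-q$ is a positive root of level $0$.
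\item If $p$ is a box, $\eta$ is a positive root of level $0$, and $p-\eta$ is a
root, then $p-\eta$ is a box.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\prec p$, and put $m=(p,q)$ and $u=s_pu_p$, so that $uq<0<up$. If $m<0$,
then $p-mq$ is an inversion of $w$ of level greater than $1$, which is impossible.
If $m\geq2$, the root $mq-p$ has positive level, so it is an inversion of $u$.
Hence its level is $1$ and $m=2$. But then the vectors $q+n(q-p)$ for $n\geq 0$
are roots of level $1$, and all of them are inversions of $u$, which is absurd. So
$m\in\{0,1\}$.

If $p$ and $q$ are incomparable, or if $p$ covers $q$, they are consecutive in
some reading order, and so $(p,q)=-(\alpha_p,\alpha_q)$. This proves (1). In (2)
the root $p-q$ satisfies $u(p-q)>0$. If it were negative, $q-p$ would be a box of
level $0$. In (3) the root $p-\eta$ has level $1$, so it is positive, and
$w(p-\eta)<0$ because $wp<0<w\eta$.
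\end{proof}

\subsection{Frames}
Let $p$ and $q$ be orthogonal boxes. A {\it cap} of $\{p,q\}$ is a box which is
adjacent to both and greater than both.

\begin{lemma}\label{lem:caps}
If $t$ is a cap of $\{p,q\}$, then $x=p+q-t$ is a box. It is orthogonal to $t$,
and it is adjacent to and smaller than both $p$ and $q$. Any two distinct caps of
$\{p,q\}$ are adjacent, and hence comparable.
\end{lemma}

\begin{proof}
Since $(t-p,q)=1$, the vector $x=q-(t-p)$ is a root. It is a box by Lemma
\ref{lem:boxes}(2,3). Its inner products with $p,q,t$ are $1,1,0$, and the roots
$p-x=t-q$ and $q-x=t-p$ are positive. If $t'$ is another cap, then $t'\neq x$, so
$1\geq(t',x)=2-(t',t)$.
\end{proof}

\begin{definition}
A \emph{frame} is a pair $\{p,q\}$ of orthogonal boxes which has a cap. Its
\emph{top} is its least cap $t$, and its \emph{base} is the box $p+q-t$.
\end{definition}

\section{\Le-diagrams, wires and \Le-moves}\label{s:Le}

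\subsection{\Le-diagrams}
We follow \cite[Section 4]{LW}. An {\it $\oplus$-diagram} $D$ of shape $O$ assigns
$0$ or $+$ to each box of $O$. We speak of the {\it zeros} and {\it pluses} of
$D$. Choose a reading order in which $O$ is an interval. Let $v(D)$ be the product
of the $s_p$ over the zeros $p$ of $D$, and let $w(O)$ be the product over all of
$O$. Subscripts, as in $D_{\succ x}$ or $O_{\preceq x}$, denote restrictions.

\begin{definition}\label{def:Le}
$D$ is a \emph{\Le-diagram} if $v(D_{\succ x})\,\alpha_x>0$ for every $x\in O$.
\end{definition}

This says that the zeros form a positive distinguished subexpression. In
particular they spell a reduced word. Exchanging two consecutive commuting letters
changes neither $v(D)$ nor the roots in Definition \ref{def:Le}, so the choice of
reading order is immaterial.

\begin{lemma}[{\cite[Lemma 3.5]{MR}}]\label{lem:MR}
For each $v\leq w(O)$ there is exactly one \Le-diagram $D$ of shape $O$ with
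$v(D)=v$.
\end{lemma}

In the cominuscule case, the \Le-diagrams whose shapes are order ideals index the
cells of $(G/P)_{\geq0}$, and the number of pluses is the dimension of the cell
\cite[Section 4]{LW}.

\subsection{Wires}
The following device replaces the pairs of crossing wires used in \cite{Pos,LW}.
It is a reformulation of the root criterion for moves in \cite[Section 4]{LW}.

Let $y$ be a zero of $D$. For $x\in O_{\prec y}$ let $p_1\succ\dots\succ p_m$ be
the pluses strictly between $x$ and $y$ in the reading order, and put
\[
\sigma(x)=r_{p_m}\cdots r_{p_1}(y).
\]
We think of a {\it wire} which starts at $y$ in the {\it state} $y$, runs down the
reading order, is reflected at each plus, and arrives at $x$ in the state
$\sigma(x)$. A plus $p$ is {\it active} if it changes the state, that is, if
$(\sigma(p),p)\neq0$. The wire {\it hits} $x$ if $\sigma(x)=-x$.

\begin{lemma}\label{lem:wire}
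Let $g$ be the product of the $s_p$ over the zeros $p$ with $x\prec p\prec y$.
\begin{enumerate}
\item The wire of $y$ hits $x$ if and only if $g^{-1}\alpha_y=\alpha_x$. In this
case $s_yg=gs_x$.
\item $D$ is a \Le-diagram if and only if no wire of a zero hits a box of $O$.
\item If the wire of $y$ hits no box $p$ with $x\prec p\prec y$, then
$\lev\sigma(x)\geq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $u_x\sigma(x)=g^{-1}\alpha_y$. This holds when $x$ immediately
precedes $y$. When the wire passes a zero $p$, both sides are multiplied by $s_p$.
When it passes a plus $p$, neither side changes, since $s_pu_pr_p=u_p$. The claim
follows, and it gives (1) because $u_x(-x)=\alpha_x$.

If $v(D_{\succ x})\alpha_x<0$, apply the letters of $v(D_{\succ x})$ to $\alpha_x$
one at a time. The root first turns negative at a zero $y$ with
$g\alpha_x=\alpha_y$, so the wire of $y$ hits $x$. Conversely, if the wire of $y$
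hits $x$, then $v(D_{\succ x})\alpha_x=-v(D_{\succ y})\alpha_y$, so Definition
\ref{def:Le} fails at $x$ or at $y$. This proves (2).

In (3) the root $u_x\sigma(x)=g^{-1}\alpha_y$ is positive, since it can first
change sign only at a box which is hit. If $\sigma(x)$ has negative level, then
$-\sigma(x)$ is therefore an inversion of $u_x$, and has level $1$.
\end{proof}

Parts (1) and (2) hold for any reduced word. By (2), the restriction of a
\Le-diagram to an interval of the reading order is a \Le-diagram.

\begin{lemma}\label{lem:zero}
If $y$ is a zero of a \Le-diagram $D$, then $v(D_{\preceq y})\not\leq
w(O_{\prec y})$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:MR} gives a \Le-diagram of shape $O_{\prec y}$ for the
element $v(D_{\preceq y})$. Adding a plus at $y$ produces a second \Le-diagram of
shape $O_{\preceq y}$ for this element, contrary to Lemma \ref{lem:MR}.
\end{proof}

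\subsection{\Le-moves}
Let $x<y$, and let $S$ be a filling of the boxes $p$ with $x<p<y$ by the symbols
$0$, $+$ and $?$. An $\oplus$-diagram is {\it compatible} with $S$ if it agrees
with $S$ wherever $S$ has a $0$ or a $+$. The triple $(x,y,S)$ is a {\it
\Le-move} if $s_yv(E)=v(E)s_x$ for every compatible diagram $E$ on these boxes.

The move can be performed on a diagram $D$ which is compatible with $S$ and has a
zero at $y$. It puts a plus at $y$ and changes the entry at $x$, and it preserves
$v(D)$. A move either removes two zeros or lowers one, so every sequence of moves
is finite. A set of moves is {\it complete} if it suffices to turn every
$\oplus$-diagram into a \Le-diagram.

\section{Spirals}\label{s:spirals}

\begin{definition}\label{def:spiral}
A \emph{spiral of depth} $k\geq1$ is a sequence of boxes $(z_1,\dots,z_k,x_k)$,
called its \emph{corners}, with the following properties.
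\begin{enumerate}
\item For $j=k,k-1,\dots,1$ in turn, $\{z_j,x_j\}$ is a frame. Its top is denoted
$t_{j-1}$ and its base $x_{j-1}$.
\item We have $t_j<z_j$ for $1\leq j<k$.
\end{enumerate}
The \emph{top} of the spiral is $t_0$ and its \emph{base} is $x_0$. The spiral is
\emph{tight} if $z_j$ and $x_j$ are adjacent to $x_0$ for $1\leq j\leq k$, and
$t_j$ is adjacent to $z_j$ for $1\leq j<k$.
\end{definition}

Thus $t_{j-1}+x_{j-1}=z_j+x_j$, and
\begin{equation}\label{eq:chain}
x_0<x_1<\dots<x_{k-1}<z_k,\,x_k<t_{k-1}<z_{k-1}<\dots<t_1<z_1<t_0.
\end{equation}
In particular a spiral lies in a shape as soon as its top and base do. In a tight
spiral the boxes $t_j=z_{j+1}+x_{j+1}-x_j$ with $1\leq j<k$ are also adjacent to
$x_0$.

\begin{theorem}\label{thm:main}
Let $O$ be a shape in the heap of a dominant minuscule element of a simply-laced
Weyl group. The following conditions on an $\oplus$-diagram $D$ of shape $O$ are
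equivalent.
\begin{enumerate}
\item $D$ is a \Le-diagram.
\item No spiral in $O$ has a $+$ at every corner and a $0$ at its top.
\item No tight spiral in $O$ has a $+$ at every corner and a $0$ at its top.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea of letting the base of a frame act as a plus was suggested by the
restoration algorithm for matrices \cite{GLL}, which inverts Cauchon's deleting
derivations \cite{Cau}. By \cite{MC}, positive distinguished subexpressions are
the Cauchon diagrams of quantum Schubert cells, so Theorem \ref{thm:main} also
describes these for dominant minuscule elements of finite type.
\end{remark}

We now attach a move to each tight spiral. Call its corners and the boxes
$t_1,\dots,t_{k-1}$ {\it marked}. For $x_0<p<t_0$ put
\[
\tau_p=t_0-\sum_{\text{corners }c>p}c\ +\sum_{1\leq j<k,\ t_j>p}t_j .
\]
Let $S(p)=+$ if $p$ is marked. Otherwise let $S(p)=0$ if $(\tau_p,p)\neq0$, and
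$S(p)=\,?$ if $(\tau_p,p)=0$.

\begin{proposition}\label{prop:move}
For every tight spiral, $(x_0,t_0,S)$ is a \Le-move.
\end{proposition}

\begin{proof}
Take a compatible diagram of shape $[x_0,t_0]$ with a zero at $t_0$, and follow
the wire of $t_0$. Suppose first that the marked boxes are the only pluses
strictly between $x_0$ and $t_0$. By tightness and Lemma \ref{lem:caps},
\[
(x_{j-1}-x_0+t_{j-1},\,z_j)=1\quad(1\leq j\leq k),\qquad
(x_j-x_0,\,t_j)=-1\quad(1\leq j<k).
\]
So for $j<k$ the wire subtracts $z_j$, reaching the state $x_j-x_0$, and then adds
$t_j$. The orthogonal boxes $z_k$ and $x_k$ both have inner product $1$ with
$x_{k-1}-x_0+t_{k-1}$. Hence both are subtracted, in either order, and the final
state is $-x_0$.

The state of this wire at a box $p$ differs from $\tau_p$ by a combination of
boxes incomparable to $p$, so
\begin{equation}\label{eq:tau}
(\sigma(p),p)=(\tau_p,p).
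\end{equation}
Pluses in the boxes filled with $?$ are therefore not active. For every compatible
diagram the wire hits $x_0$, and Lemma \ref{lem:wire}(1) applies.
\end{proof}

\begin{theorem}\label{thm:complete}
The \Le-moves attached to tight spirals form a complete set.
\end{theorem}

Both theorems will follow from the next two propositions. We need a slightly more
flexible notion of spiral. Given a reading order, a {\it $\prec$-spiral} is
defined as in Definition \ref{def:spiral}, except that we put $t_k=x_k$ and
replace (2) by the condition $t_j\prec z_j$ for $1\leq j\leq k$. We allow $k=0$,
in which case a single box is the corner, the top and the base. All boxes of a
$\prec$-spiral lie between its base and its top in the reading order. Every spiral
is a $\prec$-spiral, after exchanging $z_k$ and $x_k$ if necessary.

\begin{proposition}\label{prop:force}
Let $D$ be a \Le-diagram whose shape $O$ is an interval of $\prec$. If all corners
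of a $\prec$-spiral in $O$ are pluses, then so is its top.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that $t_0$ is a plus and that $v(D_{\preceq t_0})$ is
the product of a subword of $O_{\preceq t_0}\setminus\{x_0\}$. This is clear for
$k=0$.

Let $k\geq1$, and let $E$ be the diagram of shape $O_{\prec t_0}$ whose only
pluses are $z_1$ and $x_1$. A wire can hit a box only if its level drops from $1$
to $-1$. As $z_1$ and $x_1$ are orthogonal, Lemma \ref{lem:boxes}(1) shows that in
$E$ this requires a zero which is adjacent to both and later than both. Such a
zero would be a cap of $\{z_1,x_1\}$ preceding the least cap $t_0$. Hence $E$ is a
\Le-diagram, and its zeros spell a reduced word for $m=v(E)$.

Put $s=s_{t_0}$. If we extend $E$ by a zero at $t_0$, its wire arrives at $x_0$ in
the state $t_0-z_1-x_1=-x_0$. By Lemma \ref{lem:wire}(1), $sm$ is the product over
$O_{\prec t_0}\setminus\{z_1,x_1,x_0\}$. Thus $sm<m$, and $m$ has a second reduced
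word, spelled by $O_{\preceq t_0}\setminus\{z_1,x_1,x_0\}$.

Now let $v=v(D_{\prec t_0})$. By induction, $v(D_{\preceq t_1})$ is the product of
a subword of $O_{\preceq t_1}\setminus\{x_1\}$. Since $z_1$ is a plus and
$t_1\prec z_1$, it follows that $v$ is the product of a subword of
$O_{\prec t_0}\setminus\{z_1,x_1\}$. So $v\leq m$. As $sm<m$, the lifting property
gives $sv\leq m\leq w(O_{\prec t_0})$. By Lemma \ref{lem:zero}, $t_0$ is not a
zero. Finally $v(D_{\preceq t_0})=v\leq m$, so this element is the product of a
subword of the second reduced word for $m$, which omits $x_0$.
\end{proof}

\begin{proposition}\label{prop:find}
Suppose that $D$ is not a \Le-diagram. Then, for a suitable reading order, there
are a zero $y$ and a box $x$ of $O$ such that the active pluses of the wire of $y$
strictly between $y$ and $x$ are exactly the marked boxes of a tight spiral with
top $y$ and base $x$.
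\end{proposition}

\begin{proof}
We may replace $Q$ by the order ideal generated by $O$. Then $Q\setminus O$ is an
order ideal, and so it is the set of inversions of some $u\in W$. Choose a linear
function $h$ whose values on the simple roots are positive and linearly
independent over $\mathbb Q$, and put $f(\gamma)=h(u\gamma)$. Then $f$ is
injective on the root lattice, negative on $Q\setminus O$, and positive on all
other positive roots. By Lemma \ref{lem:boxes}(1,2), listing the boxes by
increasing value of $f$ is a reading order $\prec$. A box lies in $O$ if and only
if $f$ is positive on it.

Let $y$ be the earliest zero whose wire hits a box of $O$, and let $x$ be the
first box which this wire hits on its way down. By Lemma \ref{lem:wire}(2),
\begin{equation}\label{eq:two}
D_{\prec y}\ \text{ and }\ D|_{\{p\,:\,x\prec p\preceq y\}}\ \text{ are
\Le-diagrams.}
\end{equation}
We consider the wire of $y$ only until it arrives at $x$.

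\smallskip
{\it Step 1: the wire until it first has level $-1$.} Put $t_0=y_0=y$ and
$\rho_0=0$. We claim that the active pluses on this part of the wire can be named
\[
z_1\succ t_1\succ z_2\succ\dots\succ t_{k-1}\succ z_k\succ x_k ,
\]
in such a way that the states after $z_j$, $t_j$ and $x_k$ are
\[
\rho_j=y_{j-1}-z_j,\qquad y_j=\rho_j+t_j,\qquad \rho_k-x_k
\]
respectively. Moreover $f(\rho_j)>0$, each $y_j$ is a box, and $t_j$ is adjacent
to $z_j$, for $j\geq 1$.

Indeed, suppose that the state is a box $y_{j-1}\succeq t_{j-1}$. The next active
plus $z_j$ is adjacent to it, so the next state is $\rho_j$, of level $0$, and
$f(\rho_j)>0$. For every box $p\prec z_j$,
\begin{equation}\label{eq:rho}
(\rho_j,p)=(y_{j-1},p)-(z_j,p),\quad\text{and both terms lie in }\{0,1\}.
\end{equation}
If the next active plus has inner product $1$ with $\rho_j$, the level becomes
$-1$. We then put $k=j$ and call this plus $x_k$. Otherwise the inner product is
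$-1$, and we call the plus $t_j$. It is adjacent to $z_j$ by \eqref{eq:rho}, so
the root $y_j=y_{j-1}-(z_j-t_j)$ is a box by Lemma \ref{lem:boxes}(2,3). Also
$y_j\succ t_j$. The final state $-x$ has level $-1$, so the first alternative
eventually occurs.

\smallskip
{\it Step 2: the rest of the wire.} We claim that
\begin{equation}\label{eq:abel}
f(x_k)\geq f(x+\rho_k),
\end{equation}
with equality only if $x_k$ is the last active plus. Let $p_1\succ\dots\succ p_r$
be the remaining active pluses, and let $p_i$ add $c_ip_i$ to the state, so that
$x_k-\rho_k-x=\sum c_ip_i$. The level after $p_i$ is $C_i-1$, where
$C_i=c_1+\dots+c_i$. Thus $C_r=0$, and $C_i\geq0$ by Lemma \ref{lem:wire}(3). If
$r>0$, then $C_1=c_1\neq0$, and
\[
f(x_k)-f(x+\rho_k)=\sum_{i=1}^{r-1}C_i\bigl(f(p_i)-f(p_{i+1})\bigr)>0 .
\]

\smallskip
{\it Step 3: the frames.} Say that a box is {\it available before $p$} if it is
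the base of a $\prec$-spiral in $O$ whose corners are pluses and whose top
strictly precedes $p$. In particular every plus preceding $p$ is available before
$p$. We prove the following by induction on $j$, for $1\leq j\leq k$.

\begin{quote}
{\it Claim.} Let $b$ be available before $z_j$, with $(\rho_j,b)=1$ and
$f(b)\geq f(x+\rho_j)$. Then $b=x+\rho_j$. Moreover, for $1\leq l\leq j$ we have
$(\rho_{l-1},z_l)=0$, and $\{z_l,x+\rho_l\}$ is a frame with top $t_{l-1}$ and
base $x+\rho_{l-1}$.
\end{quote}

Write $z=z_j$, $t=t_{j-1}$ and $\rho=\rho_{j-1}$, and let $b'$ be the vector
$z+b-t$. Since $\rho_j=\rho+t-z$ and $b\prec z\prec t$, we have
\[
f(z)>f(b)>f(b')\geq f(x+\rho)>0 .
\]
By \eqref{eq:rho}, $b$ is orthogonal to $z$, and both boxes are adjacent to
$y_{j-1}=\rho+t$. Observe next that
\begin{equation}\label{eq:star}
(\rho,c)\leq0\quad\text{whenever $c$ is available before $t$ and }f(c)>f(b').
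\end{equation}
For $j=1$ this is trivial. For $j>1$, a counterexample $c$ would be available
before $z_{j-1}$ and have $(\rho,c)=1$ and $f(c)>f(x+\rho)$, contradicting the
Claim for $j-1$.

Apply \eqref{eq:star} to $b$ and $z$. Each has inner product $1$ with $\rho+t$ and
at most $1$ with $t$. Therefore
\[
(\rho,b)=(\rho,z)=0,\qquad (t,b)=(t,z)=1 .
\]
So $t$ is a cap of $\{z,b\}$. Let $t^*\leq t$ be the top of this frame and
$b^*=z+b-t^*$ its base. We have $f(b^*)\geq f(b')>0$. Hence, adjoining the corner
$z$ to a $\prec$-spiral which makes $b$ available, we obtain a $\prec$-spiral
$\Sigma$ in $O$ with top $t^*$ and base $b^*$, whose corners are pluses.

Suppose that $t^*\neq t$. Then $z\prec t^*\prec t\preceq y$, and $t^*$ is a plus
by \eqref{eq:two} and Proposition \ref{prop:force}. There is no active plus
between $t$ and $z$, so $(\rho+t,t^*)=0$. Lemma \ref{lem:caps} gives $(t,t^*)=1$,
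whence $(\rho,t^*)=-1$ and $(\rho,b^*)=1$. But $b^*$ is available before $t$ and
$f(b^*)>f(b')$, contrary to \eqref{eq:star}. Thus $t^*=t$ and $b^*=b'$.

If $j=1$, the top of $\Sigma$ is the zero $y$. By Proposition \ref{prop:force},
$\Sigma$ cannot lie in the second diagram of \eqref{eq:two}. So $b'\preceq x$, and
therefore $b'=x$, as required. If $j>1$, then $b'$ is available before $z_{j-1}$,
and $(\rho,b')=-(\rho,t)=1$. The Claim for $j-1$ shows that $b'=x+\rho$ and gives
the assertions for $l<j$. In both cases $b=b'+t-z=x+\rho_j$, and the assertions
for $l=j$ have been verified along the way. This proves the Claim.

\smallskip
By \eqref{eq:abel} the Claim applies with $j=k$ and $b=x_k$. Equality then holds
in \eqref{eq:abel}, so Step 1 lists all the active pluses. The sequence
$(z_1,\dots,z_k,x_k)$ is a spiral with $x_l=x+\rho_l$ and with the boxes $t_l$ of
Step 1. Indeed $t_l<z_l$, because these boxes are adjacent and $t_l\prec z_l$. For
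$l\geq1$ the difference $x_l-x=\rho_l$ is a root, so $(x_l,x)=1$. Finally
$(x,z_l)=(x_{l-1},z_l)-(\rho_{l-1},z_l)=1$. So the spiral is tight.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:complete}]
In Theorem \ref{thm:main}, (1) implies (2) by Proposition \ref{prop:force}, (2)
trivially implies (3), and (3) implies (1) by Proposition \ref{prop:find}.

If $D$ is not a \Le-diagram, consider the move $(x,y,S)$ of the tight spiral given
by Proposition \ref{prop:find}. Its marked boxes are pluses of $D$. By
\eqref{eq:tau}, a plus at a box $p$ with $S(p)=0$ would be a further active plus.
So $D$ is compatible with $S$, and the move can be performed. Since every sequence
of moves is finite, we eventually reach a \Le-diagram.
\end{proof}

\section{Types $A$ and $D$}\label{s:classical}

Let us see how the known rules arise from Theorem \ref{thm:main}. In a spiral of
depth at least $2$ we have $x_1<t_1<z_1$, and both $t_1$ and $z_1$ are orthogonal
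to $x_1$.

In type $A$, a frame consists of the northwest and southeast corners of a
rectangle, and its top is the northeast corner. The two boxes of a frame are
incomparable, so all spirals have depth $1$. This is Postnikov's rule.

In type $(D_n,1)$ each box is orthogonal to exactly one other box, so again all
spirals have depth $1$. This gives \cite[Theorem 9.1]{LW}.

In type $(D_n,n)$ the boxes are the roots $[a,b]=e_a+e_b$ with $n\geq a>b\geq1$,
where the coordinates are numbered so that the order is componentwise. Each
quadruple $a>b>c>d$ gives two frames, and there are no others:
\[
\begin{array}{llll}
\text{(I)}&\{[a,d],[b,c]\},&\text{top }[a,c],&\text{base }[b,d];\\
\text{(II)}&\{[a,c],[b,d]\},&\text{top }[a,b],&\text{base }[c,d].
\end{array}
\]
Only in (II) are the two boxes comparable. A tight spiral of depth at least $2$
therefore has $z_1=[a,c]$, $x_1=[b,d]$ and $x_0=[c,d]$. The box $t_1$ lies between
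$x_1$ and $z_1$, is adjacent to $x_0$, and is orthogonal to $x_1$. So $t_1=[e,c]$
with $a>e>b$. The frame with top $[e,c]$ and base $[b,d]$ is of kind (I), so the
depth is $2$, and we obtain
\[
\text{(III)}\quad\text{corners }[a,c],\ [e,d],\ [b,c],\quad\text{top }[a,b]
\qquad(a>e>b>c>d).
\]
The patterns (I), (II) and (III) are the three conditions of
\cite[Theorem 8.1]{LW}.

\section{Multiply-laced types}\label{s:fold}

Lam and Williams compare type $(B_n,n)$ with type $A_{2n-1}$ by reflecting a
diagram in its diagonal. We use the general form of this well-known unfolding.

Let $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ be a symmetrizable generalized
Cartan matrix. An element $w$ of its Weyl group is dominant minuscule if there is
a dominant integral weight $\lambda$ with $\langle\lambda,\gamma^\vee\rangle=1$
for all inversions $\gamma$ of $w$. Heaps, shapes and \Le-diagrams are defined as
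before.

Choose a finite simple graph whose vertex set is a disjoint union of non-empty
sets $I_i$, such that no edge lies inside an $I_i$, and each vertex of $I_i$ has
$-a_{ij}$ neighbors in $I_j$ for $j\neq i$. Such a graph exists. Indeed, if
$d_ia_{ij}=d_ja_{ji}$ with positive integers $d_i$, take $|I_i|=nd_i$ with $n$
sufficiently divisible, and join $I_i$ to $I_j$ by a disjoint union of complete
bipartite graphs. To {\it unfold} a word, replace each $s_i$ by the commuting
product $\tilde s_i=\prod_{i'\in I_i}s_{i'}$. To unfold a diagram, give each new
letter the entry of the letter it came from.

\begin{theorem}\label{thm:fold}
The unfolding of a reduced word of a dominant minuscule element is a reduced word
of a dominant minuscule element. An $\oplus$-diagram is a \Le-diagram if and only
if its unfolding satisfies the conditions of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
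Define a linear map $\pi$ by $\pi(\alpha_{i'})=\alpha_i^\vee$ for $i'\in I_i$. Our
choice of graph gives $\pi\tilde s_j=s_j\pi$. So if $\tilde v$ is the unfolding of
a word $v$, then $\pi(\tilde v\alpha_{i'})=v\alpha_i^\vee$, and
$\tilde v\alpha_{i'}$ has the same sign as $v\alpha_i^\vee$. Also $\alpha_{i'}$ is
fixed by the other letters of $I_i$. It follows that the inequalities of
Definition \ref{def:Le} hold for a diagram if and only if they hold for its
unfolding. It follows too that the roots attached to the letters of the unfolded
word are positive, so this word is reduced, and that they have level $1$ for
$\lev=\langle\lambda,\pi(\cdot)\rangle$.
\end{proof}

For $(B_n,n)$ and $(B_n,1)$ one may take the graphs $A_{2n-1}$ and $D_{n+1}$. Thus
Theorems \ref{thm:main} and \ref{thm:fold} cover all cominuscule Grassmannians.

\section{Types $E_6$ and $E_7$}\label{s:E}

In this section all shapes are order ideals. A {\it pattern} is a pair $(A,B)$ of
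disjoint sets of boxes. A diagram {\it contains} it if all boxes of $A$ are pluses
and all boxes of $B$ are zeros. Let $\kappa$ be the least integer such that the
\Le-diagrams are exactly the diagrams avoiding some set of patterns with
$|A|\leq\kappa$. We place no restriction on $B$.

\begin{theorem}\label{thm:size}
We have $\kappa=4$ in type $E_7$, and $\kappa=3$ in type $E_6$ and in type
$(D_n,n)$ for $n\geq5$. For all other cominuscule Grassmannians $\kappa\leq2$.
\end{theorem}

We first list the frames, which makes Theorem \ref{thm:main} explicit. Number the
simple roots of $E_7$ as in Bourbaki, so that $\alpha_7$ is cominuscule. Let
$a_1=\alpha_7$, and obtain $a_2,\dots,a_6$ by adding successively
$\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1$. With $H=a_4+a_5+a_6+\alpha_2$, the
other boxes are
\[
c_{ij}=c_{ji}=H-a_i-a_j\quad(i\neq j),\qquad b_i=2H-\sum_{j\neq i}a_j .
\]
This is Schl\"afli's notation for the $27$ lines on a cubic surface. The heap is
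shown on the left of Figure \ref{fig:E}. The order increases to the right and
upwards.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{ccccccccc}
&&&&&&&&b_6\\
&&&&&&&&b_5\\
&&&&&&&&b_4\\
&&&&&&&c_{12}&b_3\\
&&&&c_{16}&c_{15}&c_{14}&c_{13}&b_2\\
&&&&c_{26}&c_{25}&c_{24}&c_{23}&b_1\\
&&&&c_{36}&c_{35}&c_{34}&&\\
&&&c_{56}&c_{46}&c_{45}&&&\\
a_1&a_2&a_3&a_4&a_5&a_6&&&
\end{array}
\qquad
\begin{array}{ccccccccc}
&&&&&&&&+\\
&&&&&&&&+\\
&&&&&&&&\mathbf 0\\
&&&&&&&0&0\\
&&&&0&0&0&0&0\\
&&&&0&\oplus&+&+&\oplus\\
&&&&\oplus&+&0&&\\
&&&0&0&0&&&\\
0&0&0&0&0&\oplus&&&
\end{array}
\]
\caption{The heap of $E_7$, and a diagram which violates exactly one spiral. The
corners are the circled pluses, and the top is $b_4$.}\label{fig:E}
\end{figure}

We have $(a_i,a_j)=1$ for $i\neq j$, $(H,a_i)=3$ and $(H,H)=8$. It follows that
the orthogonal pairs of boxes fall into $27$ families, each consisting of five
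pairs with a common sum:
\begin{enumerate}
\item for each $i$, the pairs $\{a_j,c_{ij}\}$ with $j\neq i$;
\item for each $i$, the pairs $\{b_j,c_{ij}\}$ with $j\neq i$;
\item for each $i<j$, the pairs $\{a_i,b_j\}$ and $\{a_j,b_i\}$, and the three
pairs $\{c_{kl},c_{mn}\}$ with $\{i,j,k,l,m,n\}=\{1,\dots,6\}$.
\end{enumerate}
The five pairs of a family are nested in the heap order. By Lemma \ref{lem:caps},
{\it every pair but the outermost is a frame, and its base and top form the next
pair outwards}. For example, family (3) for $i=1$, $j=3$, read outwards, is
\[
\{c_{45},c_{26}\},\quad\{c_{46},c_{25}\},\quad\{c_{56},c_{24}\},\quad
\{a_3,b_1\},\quad\{a_1,b_3\}.
\]

The $16$ boxes adjacent to $a_1$ are the other boxes of the four lowest rows.
Subtracting $a_1$ identifies them with the heap of $E_6$, and preserves inner
products. We keep their names in type $E_6$. The frames of $E_6$ are the frames
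above which lie in this set together with their tops. The ranks of these boxes
are as follows.
\begin{equation}\label{eq:ranks}
\setlength{\arraycolsep}{4pt}
\begin{array}{ccccccccccc}
1&2&3&4&5&6&7&8&9&10&11\\ \hline
a_2&a_3&a_4&a_5&a_6&c_{45}&c_{35}&c_{34}&c_{24}&c_{23}&b_1\\
&&&c_{56}&c_{46}&c_{36}&c_{26}&c_{25}&&&
\end{array}
\end{equation}

Call a corner of a spiral {\it redundant} if it is the top of a spiral formed from
the other corners.

\begin{proposition}\label{prop:depth}
In type $E_7$ tight spirals have depth at most $4$, and those of depth $4$ have a
redundant corner. The same holds in type $E_6$ with $3$ in place of $4$.
\end{proposition}

\begin{proof}
Consider a tight spiral of depth $k$ in type $E_7$. By \eqref{eq:chain},
\begin{equation}\label{eq:link}
x_1<\dots<x_{k-1}<z_k<t_{k-1}<z_{k-1}<\dots<t_1<z_1
\end{equation}
is a chain of $3k-2$ boxes adjacent to $x_0$, in which consecutive boxes are
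adjacent. The group $W(E_6)$ is transitive on the boxes, and the stabilizer of
$a_1$ is $W(D_5)$. Let $g\in W(E_6)$ be the shortest element with $ga_1=x_0$. It
keeps the positive roots of $D_5$ positive. So it maps the boxes adjacent to $a_1$
onto those adjacent to $x_0$, preserving the order of each adjacent pair. Hence
$g^{-1}$ takes \eqref{eq:link} to a chain in \eqref{eq:ranks}. This gives
$3k-2\leq11$, that is, $k\leq4$.

Let $k=4$. The chain misses only one rank, so $g^{-1}x_1$ is $a_2$ or $a_3$.
Consequently at most one box adjacent to $x_0$ is smaller than $x_0$. From Figure
\ref{fig:E} we see that $x_0$ is $a_1$ or $a_2$.

Suppose that $x_0=a_1$. For $j=2,3$ the two steps $x_j-x_{j-1}=t_{j-1}-z_j$ of the
chain are equal, so neither skips a rank. There are two cases.

If $x_1=a_2$, then $x_2=a_3$ and $x_3=a_4$. The boxes $t_3<z_3$ are orthogonal to
$a_4$ and have rank at most $7$, so $t_3=c_{46}$ and $z_3=c_{45}$. Then
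$\{z_4,x_4\}=\{a_5,c_{56}\}$ and $t_2=c_{35}$. The box $z_2$ is orthogonal to
$a_3$ and has rank $8$ or $9$, so $z_2=c_{34}$. This is the top of the frame
$\{c_{45},a_5\}$, so it is redundant.

If $x_1=a_3$, the chain uses every rank from $2$ to $11$. So $x_2=a_4$ and
$\{z_4,x_4\}=\{a_6,c_{46}\}$, whence $x_3=a_5$. The box $z_3$ has rank $7$ and is
orthogonal to $a_5$, so $z_3=c_{35}$. Also $z_2=c_{24}$ and $z_1=b_1$. The frame
$\{c_{35},c_{46}\}$ has top $c_{34}<c_{24}$ and base $c_{56}$, and the frame
$\{c_{24},c_{56}\}$ has top $b_1$. So $z_1$ is the top of the spiral
$(c_{24},c_{35},c_{46})$, and is redundant.

If $x_0=a_2$, then $g$ exchanges the indices $1$ and $2$. Since $ga_2=a_1<x_0$,
only the analogue of the second case can occur. It gives the corners $b_2$,
$c_{14}$, $c_{35}$, $c_{46}$, $a_6$. Here $b_2$ is the top of the spiral
$(c_{14},c_{35},c_{46})$.

In type $E_6$ the boxes adjacent to the minimal box $a_2$ are the ten boxes with
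no index $1$ or $2$. They occupy the ranks $2$ to $8$. The same argument, with
$W(D_5)$ and $W(A_4)$, gives $3k-2\leq7$. If $k=3$, no rank is missed, so no box
adjacent to $x_0$ is smaller than $x_0$, and $x_0=a_2$. Then $x_2=a_4$,
$\{z_3,x_3\}=\{a_5,c_{56}\}$, $z_2=c_{45}$ and $z_1=c_{34}$. As before $c_{34}$ is
redundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
To a tight spiral attach the pattern $(A,\{t_0\})$, where $A$ is the set of
corners, with one redundant corner deleted if there is one. By Theorem
\ref{thm:main} every diagram which is not a \Le-diagram contains one of these
patterns. No \Le-diagram contains one, since the deleted corner would have to be a
plus, and then so would $t_0$. The upper bounds now follow from Proposition
\ref{prop:depth} and Section \ref{s:classical}, and in types $B$ and $C$ from
\cite[Theorems 6.1 and 7.1]{LW}, where the patterns have at most two pluses.

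For the lower bounds we use the following observation. Suppose that $D$ is not a
\Le-diagram, but that changing any one of $m$ given pluses to a zero makes it one.
Then $\kappa\geq m$. Indeed $D$ contains a forbidden pattern $(A,B)$, and $A$ must
include each of the $m$ pluses, since otherwise a \Le-diagram would contain
$(A,B)$.

In type $E_7$ let $D$ be the diagram in Figure \ref{fig:E}. Its pluses are $b_5$,
$b_6$ and
\[
P=\{a_6,\ c_{36},\ c_{35},\ c_{25},\ c_{24},\ c_{23},\ b_1\}.
\]
A spiral with a corner at $b_5$ or $b_6$ can only have top $b_6$. The set $P$
contains five orthogonal pairs. Extending them in all possible ways, we find the
following spirals with corners in $P$, up to the order of the last two corners.
\[
\begin{array}{lcc@{\qquad\qquad}lcc}
\text{corners}&\text{top}&\text{base}&\text{corners}&\text{top}&\text{base}\\ \hline
(c_{36},a_6)&c_{35}&a_5&(b_1,a_6)&b_6&a_1\\
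(c_{25},c_{36})&c_{23}&c_{56}&(b_1,c_{36},a_6)&b_5&a_1\\
(c_{24},c_{36})&c_{23}&c_{46}&(c_{25},c_{36},a_6)&c_{24}&a_4\\
(c_{24},c_{35})&c_{23}&c_{45}&(b_1,c_{25},c_{36},a_6)&b_4&a_1
\end{array}
\]
Only the last has a zero at its top, and none of its four corners occurs as a top.
By Theorem \ref{thm:main} the observation applies with $m=4$.

In type $E_6$ put pluses at $a_5$, $c_{56}$, $c_{46}$, $c_{45}$ and at all boxes
$p\not\leq c_{35}$, and zeros elsewhere. The spirals of pluses with top at most
$c_{35}$ are $(a_5,c_{56})$, with top $c_{46}$, and $(c_{45},a_5,c_{56})$, with
top $c_{35}$. So the observation applies with $m=3$. In type $(D_n,n)$ with
$n\geq5$ the same argument works with $[4,1]$, $[3,2]$, $[4,2]$, $[5,2]$, $[5,3]$
in place of $a_5$, $c_{56}$, $c_{46}$, $c_{45}$, $c_{35}$.
\end{proof}

\section{Arbitrary reduced words}\label{s:words}

Definition \ref{def:Le} and the number $\kappa$ make sense for any reduced word.
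The bound of Theorem \ref{thm:size} has no analogue in this generality.

\begin{proposition}
For every $n\geq2$ there is a reduced word in type $A_n$ with $\kappa\geq n-1$.
\end{proposition}

\begin{proof}
Consider the word
\[
s_1\,(s_2s_3\cdots s_n)(s_2s_3\cdots s_{n-1})\cdots(s_2s_3)(s_2)\,s_1 .
\]
Let $T$ be a subset of its $n-1$ letters $s_2$, and let $D_T$ be the diagram whose
pluses are the letters in $T$. As in the proof of Lemma \ref{lem:wire}(2), the
inequalities of Definition \ref{def:Le} fail if and only if
$g^{-1}\alpha_y=\alpha_x$ for some zero $y$ and some letter $x$ to its right,
where $g$ is the product of the zeros between them.

Let $y$ be a zero $s_i$ in the block $s_2\cdots s_r$. At a letter $s_l$ further
right in this block we have $g^{-1}\alpha_y=\alpha_i+\dots+\alpha_{l-1}$. Beyond
the block, $g^{-1}\alpha_y$ involves $\alpha_r$, and the letter $s_r$ does not
occur. So $y$ causes no failure. In particular the zeros inside the parentheses
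spell a reduced word.

If $y$ is the first letter, then $g^{-1}\alpha_y$ involves $\alpha_1$, so $x$ can
only be the last letter. The stabilizer of $\alpha_1$ in
$\langle s_2,\dots,s_n\rangle$ is $\langle s_3,\dots,s_n\rangle$. Hence a failure
occurs exactly when $T$ contains every $s_2$. Taking $T$ empty shows that the word
is reduced, and the observation in the proof of Theorem \ref{thm:size} applies
with $m=n-1$.
\end{proof}

\end{document}
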